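\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,natbib,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathrm P}
\newcommand{\G}{\mathcal G}
\newcommand{\Var}{\mathrm{Var}}
\allowdisplaybreaks

\begin{document}
\title{Network Formation with More Fixed Effects than Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ordinary fixed effects logit and Poisson pseudo-maximum likelihood estimators in sparse networks with any fixed number of sets of categorical effects. For an arbitrary design, we prove that the slope is estimated consistently when an explicit index of the overlap between the effects tends to zero. The effects may be unbounded, they may outnumber the links by a power of the network size, and none of them need be estimable. In the triadic model with dyad-level effects, $N$ nodes per part and link probability $\rho$, the condition is $\rho\gg N^{-3/2}$. This is the threshold previously reached by conditioning on hexads. With $D$ indices and all $r$-way effects, we find the threshold and show that it is sharp up to a constant factor: below it the data are completely separated. In every such model except the triadic one, the ordinary estimator is consistent in networks too sparse to contain any informative subnetwork of bounded size. The proof rests on an entropy inequality and uses no expansion in the fixed effects.
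\end{abstract}

\section{Introduction}

Economic networks are now often recorded along three or more dimensions, such as firm, product and destination, and most potential links in such data are absent. Applied work controls for heterogeneity with several sets of interacted fixed effects. These are usually estimated jointly with the slope, by logit or by Poisson pseudo-maximum likelihood (PPML). In granular data the effects can be far more numerous than the links. This looks like an extreme case of the incidental parameter problem of \citet{NS48}, and it has motivated estimators that remove the effects by conditioning on small subnetworks.

The leading example is the triadic logit model
\begin{equation}\label{eq:triadic}
Y_{ijk}=1\{A_{ij}+B_{jk}+C_{ik}+X_{ijk}'\beta_0\ge\varepsilon_{ijk}\},\qquad i,j,k\in\{1,\dots,N\}.
\end{equation}
\citet{MP25} show that their hexad logit estimator is consistent when the link probability is $\rho=N^{-\delta}$ with $\delta<3/2$, and that informative hexads disappear for $\delta>3/2$. They conjecture that models with more indices face tighter limits. This leaves two questions. How sparse can a network be under a general fixed effects structure? And at what point does the ordinary estimator actually fail?

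Our main result, Theorem \ref{thm:main}, gives one sufficient condition for consistency of the ordinary estimator in every design. The cells may form any finite set, and each set of effects may be any partition of it. The condition is that an \emph{overlap index} $\eta$, an explicit function of the expected outcomes, tends to zero. It places no bound on the number or size of the effects. For PPML the outcome distribution is left unspecified apart from its mean and some support and moment conditions.

In model \eqref{eq:triadic} the index is of order $1/(N^2\rho)+1/(N^3\rho^2)$. The uncorrected logit estimator is therefore consistent for all $0<\delta<3/2$. Near the end of this range it fits $3N^2$ effects to little more than $N^{3/2}$ links. Almost all estimated effects equal $-\infty$, and almost every other effect belongs to a dyad with a single link.

Our second result, Theorem \ref{thm:sharp}, concerns networks with $D$ indices and all $r$-way effects. Writing $K=\binom Dr$, the ordinary estimator is consistent when
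\begin{equation}\label{eq:deltastar}
\rho N^{\delta^*}\to\infty,\qquad \delta^*=(D-r)\frac{K}{K-1}.
\end{equation}
When $\rho N^{\delta^*}$ is below a small constant, the effects fit the data perfectly at every value of the slope. For the richest structure, $r=D-1$, we obtain $\delta^*=D/(D-1)$, which confirms the conjecture of \citet{MP25} and gives its exact form. The limit is much milder than counting small subnetworks would suggest, since these vanish once $\delta>D/2^{D-2}$. With four indices and $1<\delta<4/3$, for instance, there is no informative subnetwork of bounded size, yet the ordinary estimator is consistent.

\textbf{Literature review.} The paper is related to three bodies of work.

The first is conditional likelihood estimation in networks. Tetrads were used by \citet{Ch17}, \citet{Gr17} and \citet{Jo18}, hexads by \citet{MP25}, and $D$-dimensional cubes (polyads) by \citet{RLWC25}; see also \citet{DHW25}. These estimators come with a limiting distribution, which we do not provide. They require small informative subnetworks to be present in the data.

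The second is the theory of the ordinary estimator. One-way PPML is consistent in short panels \citep{Wo99}. \citet{FW16} treat two-way models, and \citet{St23} and \citet{CS25} treat three-way models in which all dimensions are large. Closest to us, \citet{WZ21} prove consistency of three-way PPML with a fixed number of periods and derive its bias. They eliminate one set of effects in closed form, after which the remaining effects are estimable. In our setting no effect need be estimable. \citet{Ha77} studies log-linear models with small expected counts when the total count is large relative to the number of parameters. On separation and non-existence, see \citet{FR12}, \citet{CGZ19} and \citet{CS20}.

The third is probabilistic combinatorics, from which we take two ideas. Revealing a matching in random order is due to \citet{Ra97}. It was extended to designs by \citet{LL13}, and \citet{CK09} and \citet{KSW24} relate counts of matchings to the entropy of fractional matchings. We apply it to the law of a network given its sufficient statistics. Controlling an optimum through a small random subsample goes back to \citet{GGR98}, \citet{AFKK03} and \citet{BHHS11}, and is close to the transference theorems of \citet{CG16} and \citet{Sc16}. Finally, fitting the effects is a matrix scaling problem whose solution is a fractional clique decomposition. \citet{JS26} and \citet{Tr26} study the existence of such decompositions in binomial random hypergraphs, and the latter finds the threshold by matrix scaling. Those papers do not concern estimation, and we do not use their results.

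\section{Model}\label{sec:model}

Let $\mathbb T$ be a finite set of \emph{cells}, or potential links. Fix $K\ge2$ and let $\G_1,\dots,\G_K$ be partitions of $\mathbb T$ into \emph{groups}. Write $g_k(t)$ for the group of $\G_k$ that contains $t$, and $\G$ for the disjoint union of the $\G_k$. Each group $g$ has a fixed effect $\alpha_g\in\mathbb R$. With covariates $X_t\in\mathbb R^P$, the index of cell $t$ is
\[
\theta_t(\beta,\alpha)=X_t'\beta+\sum_{k=1}^K\alpha_{g_k(t)},\qquad \theta^0_t=\theta_t(\beta_0,\alpha^0).
\]
We condition on the covariates and the true effects $\alpha^0$, and treat both as non-random. All objects except $K$, $P$ and $\beta_0$ may change along an asymptotic sequence. The letters $c$ and $C$ denote positive constants that do not depend on the position in the sequence.

For an array $z=(z_t)$, put $z_g=\sum_{t\in g}z_t$, and call $S(z)=(z_g)_{g\in\G}$ the \emph{margins} of $z$. The outcome $Y_t$ has mean $\lambda_t$, and cell $t$ is a \emph{link} if $Y_t>0$. Let $m=\sum_t\lambda_t$ and $\Lambda(u)=e^u/(1+e^u)$.

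\begin{assumption}[Outcomes]\label{a:out}
The $Y_t$ are independent, and one of the following holds for all $t$.
\begin{itemize}
\item[(L)] $Y_t\in\{0,1\}$ and $\lambda_t=\Lambda(\theta_t^0)\le1/2$.
\item[(P)] $Y_t\in\{0\}\cup[1,\infty)$, $\lambda_t=\exp(\theta^0_t)$ and $\E Y_t^K\le C\lambda_t$.
\end{itemize}
\end{assumption}

\begin{assumption}[Bounded covariates]\label{a:x}
$\|X_t\|\le C$ for all $t$.
\end{assumption}

Case (L) is the logit model. Case (P) covers counts and continuous flows with many zeros, in units such that positive values are at least one.

A \emph{product design} has $\mathbb T=\prod_{d=1}^D\{1,\dots,N_d\}$ with $D$ fixed. Its partition $\G_k$ groups together the cells that agree on a set $F_k\subsetneq\{1,\dots,D\}$ of coordinates. Model \eqref{eq:triadic} has $D=K=3$, with the three pairs as the sets $F_k$.

\section{Identification}\label{sec:id}

The covariates must not be collinear with the fixed effects. Because the estimated effects can be arbitrarily large, we measure collinearity with a bounded loss.

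\begin{assumption}[Identification]\label{a:id}
There are constants $h,\kappa>0$ such that, for every unit vector $b\in\mathbb R^P$ and every $\alpha\in\mathbb R^{\G}$,
\[
\sum_t\lambda_t\{1-\cos\theta_t(hb,\alpha)\}\ge\kappa m .
\]
\end{assumption}

In words, no combination of the covariates is close to a sum of fixed effects modulo $2\pi$. In product designs this follows from the usual rank condition.

\begin{proposition}[Rank condition]\label{p:rank}
Consider a product design under Assumption \ref{a:x}. Suppose $\lambda_t\ge c\,m\,\pi(t)$ for a product probability measure $\pi$ on $\mathbb T$. Let $\widetilde X_t$ be the residual from the $\pi$-weighted regression of $X_t$ on the group dummies. If the smallest eigenvalue of $\sum_t\pi(t)\widetilde X_t\widetilde X_t'$ is at least $c$, then Assumption \ref{a:id} holds.
\end{proposition}

The proof uses the same contrasts as the hexad and polyad estimators. Here they need only vary in the population, and the corresponding subnetworks need not be observed.

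\section{The fixed effects estimator}\label{sec:est}

Let $\psi(\theta)=\log(1+e^\theta)$ in case (L) and $\psi(\theta)=e^\theta$ in case (P). Define
\[
\ell(\beta,\alpha)=\sum_t\{Y_t\theta_t(\beta,\alpha)-\psi(\theta_t(\beta,\alpha))\},\qquad L(\beta)=\sup_{\alpha\in\mathbb R^{\G}}\ell(\beta,\alpha).
\]
The function $L$ is finite and concave, and $\widehat\beta$ is any maximiser of $L$ over $\mathbb R^P$. Taking the supremum amounts to the usual practice of dropping separated observations. There is no penalty and no bias correction. The fitted means are $\widehat\lambda_t=\psi'(\theta_t(\widehat\beta,\widehat\alpha))$, for any $\widehat\alpha$ with $\ell(\widehat\beta,\widehat\alpha)\ge L(\widehat\beta)-1$.

Our analysis compares the estimator with an infeasible \emph{one-step fit}. For a non-negative array $z$ let
\begin{equation}\label{eq:w}
w_t(z)=\lambda_t\prod_{k=1}^K\frac{z_{g_k(t)}}{\lambda_{g_k(t)}},\qquad w=w(Y).
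\end{equation}
Thus $w$ adjusts each true effect to its own margin, ignoring the other effects. It vanishes on every cell that lies in a group without links.

\section{Large sample theory}

For a non-empty $B\subseteq\{1,\dots,K\}$, let $g_B(t)=\bigcap_{k\in B}g_k(t)$ and
\[
r_B(t)=\frac{\lambda_{g_B(t)}}{\prod_{k\in B}\lambda_{g_k(t)}},
\]
so that $r_B=1$ when $|B|=1$. The \emph{overlap index} is
\begin{equation}\label{eq:eta}
\eta=\frac1m\sum_t\lambda_t\eta_t,\qquad \eta_t=\sum_{\mathcal P}\prod_{B\in\mathcal P}r_B(t),
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,K\}$ other than the partition into singletons. For $K=3$ we have $\eta_t=r_{12}+r_{13}+r_{23}+r_{123}$. With Poisson outcomes, $\E\sum_tw_t=(1+\eta)m$. The index therefore measures how much the one-step fit overshoots because a single link enters several margins of the same cell.

We need one side condition in each case. Let
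\[
\omega=\frac1m\sum_t\lambda_t^2\Big(1+\sum_k\frac1{\lambda_{g_k(t)}}\Big),\qquad
\tau=\frac1m\sum_t\E\Big[Y_t\log\frac{Y_t}{\lambda_t}\,1\{Y_t>\eta^{-1/(2K)}\}\Big].
\]

\begin{assumption}[Overlap]\label{a:eta}
$\eta\to0$. In addition, $\omega\to0$ in case (L), and $\tau\log(1/\eta)\to0$ in case (P).
\end{assumption}

The condition on $\omega$ says that links are rare and that a typical cell is a small part of each of its groups. The condition on $\tau$ is automatic for bounded outcomes and for Poisson outcomes. By the second moment bound in (P), it also holds whenever $\eta^{1/(3K)}\log(1/\min_t\lambda_t)\to0$.

\subsection{Consistency}

\begin{theorem}[Consistency]\label{thm:main}
Let Assumptions \ref{a:out}--\ref{a:eta} hold, and put
\[
\epsilon=\eta^{1/K}+\omega\quad\text{in case (L)},\qquad \epsilon=(\eta^{1/(2K)}+\tau)\log(1/\eta)\quad\text{in case (P)}.
\]
With probability tending to one, $L$ attains its maximum. Moreover:
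\begin{itemize}
\item[(i)] $\|\widehat\beta-\beta_0\|=O_p(\sqrt\epsilon)=o_p(1)$, uniformly over the maximisers.
\item[(ii)] $m^{-1}\sum_tf_t(\widehat\lambda_t-\lambda_t)\to_p0$ for any non-random weights with $|f_t|\le C$.
\end{itemize}
\end{theorem}

Part (ii) shows that the fitted model recovers aggregates, although the individual fitted values may be far from the truth. In case (P), the two parts together give consistent counterfactual totals for bounded changes in the covariates.

To see where the difficulty lies, note that $L(\beta_0)$ is easily bounded from below by the one-step fit. An upper bound on $L(\beta)$ must hold over all $\alpha$. By duality, every admissible array $\mu$ with $S(\mu)=S(Y)$ supplies such a bound, and the bound is useful if $\mu$ is close to $w$. The margins have to match exactly, because any error in them is multiplied by an unbounded $\alpha$. The array $Y$ has the right margins but is far from $w$.

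We take $\mu$ to be, in essence, the conditional mean of the network given its margins. It has the right margins by construction, and an entropy inequality shows that it is close to $w$. What remains is to prove that Assumption \ref{a:id} survives when $\lambda$ is replaced by $w$, which may be supported on a vanishing fraction of the cells.

\subsection{Sparsity thresholds}

In a product design, write $n_F=\prod_{d\in F}N_d$ and $F_B=\bigcup_{k\in B}F_k$, and let $n=|\mathbb T|$.

\begin{corollary}[Product designs]\label{c:prod}
Consider a product design under Assumptions \ref{a:out} and \ref{a:x}, with $c\rho\le\lambda_t\le C\rho$ for all $t$. Let the rank condition of Proposition \ref{p:rank} hold for the uniform measure. In case (L) suppose that $\rho\to0$ and $n_{F_k}/n\to0$ for all $k$. In case (P) suppose the condition on $\tau$. Then $\widehat\beta\to_p\beta_0$ if $m/m^*\to\infty$, where
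\[
m^*=\max_{|B|\ge2}\bigg(\frac{\prod_{k\in B}n_{F_k}}{n_{F_B}}\bigg)^{1/(|B|-1)} .
\]
\end{corollary}

With node-level effects $m^*=1$, so a diverging expected number of links is enough. With three indices and dyad-level effects,
\[
m^*=\max\{N_1,N_2,N_3,\sqrt{N_1N_2N_3}\}.
\]
For model \eqref{eq:triadic} this is $N^{3/2}$. For three-way gravity with a fixed number of periods it is of the order of the number of countries, so PPML is consistent once the average country has a diverging number of partners.

In the triadic case the index is unaffected by degree heterogeneity. Suppose that $\lambda_{ijk}\asymp m\,\pi_1(i)\pi_2(j)\pi_3(k)$ for arbitrary positive probability vectors $\pi_d$. Substituting into \eqref{eq:eta} gives
\[
\eta\asymp\frac{N_1+N_2+N_3}{m}+\frac{N_1N_2N_3}{m^2},
\]
whatever the $\pi_d$ are.

\subsection{Sharpness}

The \emph{balanced $(D,r)$ design} is the product design in which every $N_d$ equals $N$ and the $F_k$ are all $K=\binom Dr$ sets of size $r$, where $2\le r\le D-1$. Recall $\delta^*$ from \eqref{eq:deltastar}.

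\begin{theorem}[Sharp threshold]\label{thm:sharp}
Consider the balanced $(D,r)$ design under Assumption \ref{a:out}, and let $\bar\rho=\max_t\lambda_t$.
\begin{itemize}
\item[(a)] We have $m^*=N^{D-\delta^*}$. Under the other conditions of Corollary \ref{c:prod}, $\widehat\beta$ is therefore consistent if $\rho N^{\delta^*}\to\infty$.
\item[(b)] There is $c_0=c_0(D,r)\in(0,1/2)$ such that the following holds if $\bar\rho\le c_0N^{-\delta^*}$. With probability at least $1-\zeta_N$, the function $L$ is constant and $Y$ is the only non-negative array with margins $S(Y)$. Here $\zeta_N=N^6\bar\rho^{\,4}+o(1)$ if $(D,r)=(3,2)$, and $\zeta_N=o(1)$ otherwise. In case (L), any test of $\beta=\bar\beta$ that has size at most $a$ for all $\alpha$ rejects with probability at most $a+\zeta_N$.
\item[(c)] If $\bar\rho\le N^{-\delta}$ with $\delta>D/2^{r-1}$, there is $c>0$ such that, with probability tending to one, every other non-negative array with margins $S(Y)$ is smaller than $Y$ in more than $N^c$ cells. Unless $(D,r)=(3,2)$, we have $D/2^{r-1}<\delta^*$.
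\end{itemize}
\end{theorem}

Parts (a) and (b) locate the threshold up to a constant factor. Below it the ordinary likelihood is flat and the full conditional likelihood is degenerate. In the triadic model, the exponent $3/2$ thus limits every test that is valid for unrestricted effects. Part (b) says nothing about procedures that use prior restrictions on the effects.

Part (c) shows that conditioning on small subnetworks does not reach the threshold in any of the other models. For $D/2^{r-1}<\delta<\delta^*$, no wiring of bounded size can be rearranged without changing the sufficient statistics. A conditional likelihood built from such wirings is constant, while $\widehat\beta$ is consistent. Table \ref{t:thr} gives examples.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\toprule
$(D,r)$ & No small wirings & $\widehat\beta$ consistent & Fixed effects & Links at threshold\\
\midrule
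$(3,2)$ & $\delta>3/2$ & $\delta<3/2$ & $N^2$ & $N^{3/2}$\\
$(4,2)$ & $\delta>2$ & $\delta<12/5$ & $N^2$ & $N^{8/5}$\\
$(4,3)$ & $\delta>1$ & $\delta<4/3$ & $N^3$ & $N^{8/3}$\\
$(5,4)$ & $\delta>5/8$ & $\delta<5/4$ & $N^4$ & $N^{15/4}$\\
\bottomrule
\end{tabular}
\caption{Balanced designs with $\rho=N^{-\delta}$ and $\delta>0$. The last two columns give orders of magnitude.}
\label{t:thr}
\end{table}

\section{Conclusion}

The consistency of the ordinary logit and PPML estimators in sparse networks does not require the fixed effects to be estimable, or even to be fewer than the links. A vanishing overlap index suffices in any design. In balanced multiway models this condition holds down to the density at which the data become completely separated.

The results concern consistency only. We do not claim that the rate in Theorem \ref{thm:main} is sharp, and the theorem does not justify conventional standard errors. We have also assumed independent outcomes, and we have proved necessity only for balanced designs. A limiting distribution for $\widehat\beta$ near the threshold is a natural next step.

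\appendix

\section{Proofs and derivations}

For non-negative arrays define
\[
I(x\|y)=\sum_t\Big(x_t\log\frac{x_t}{y_t}-x_t+y_t\Big),\qquad H(x,y)^2=\sum_t(\sqrt{x_t}-\sqrt{y_t})^2 .
\]
The function $I$ is jointly convex, and $H^2\le I$ term by term. By Cauchy--Schwarz,
\begin{equation}\label{eq:l1}
\sum_t|x_t-y_t|\le H(x,y)\Big\{2\Big(\sum_tx_t\Big)^{1/2}+H(x,y)\Big\}.
\end{equation}
Cauchy--Schwarz also gives
\[
m\eta\ge\sum_t\lambda_tr_{12}(t)=\sum_{g\in\G_1,\,g'\in\G_2}\frac{\lambda_{g\cap g'}^2}{\lambda_g\lambda_{g'}}\ge1,
\]
so $\eta\to0$ implies $m\to\infty$. Under Assumption \ref{a:out} we have $\lambda_t\le C$ and $\E Y_t^j\le C\lambda_t$ for $j\le K$. Throughout this appendix $\eta$ is taken to be sufficiently small.

\subsection{Useful lemmas}

\begin{lemma}\label{l:mom}
Let the $Z_t\ge0$ be independent. Then $\E w_t(Z)\ge w_t(\E Z)$. If $\E Z_t=\lambda_t$ and $\E Z_t^j\le A^{j-1}\lambda_t$ for $j\le K$, where $A\ge1$, then $\E w_t(Z)\le\lambda_t(1+A^{K-1}\eta_t)$.
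\end{lemma}
\begin{proof}
Expand $\prod_kZ_{g_k(t)}$ as a sum over tuples $(t_1,\dots,t_K)$ with $t_k\in g_k(t)$. Independence and Jensen's inequality give $\E\prod_kZ_{t_k}\ge\prod_k\E Z_{t_k}$, which proves the first claim. For the second, classify the tuples by the partition $\mathcal P$ that records which $t_k$ coincide. The tuples of class $\mathcal P$ contribute at most $\prod_{B\in\mathcal P}A^{|B|-1}\lambda_{g_B(t)}$. Multiply by $\lambda_t/\prod_k\lambda_{g_k(t)}$ and sum over $\mathcal P$.
\end{proof}

The next lemma is the entropy inequality. Let $a\in(0,1]$, and let the $V_t$ be independent non-negative integers with $\E V_t=a\lambda_t$ and $\E V_t^K\le Ca\lambda_t$. Let $\mathcal K<\infty$ be the Kullback--Leibler divergence of the law of $V$ from that of independent Poisson variables with the same means.

Regard $V_t$ as a number of points in cell $t$, and give each point an independent uniform label in $(0,1)$. Let $V^s$ count the points with label at most $s$, and put
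\[
Z^s=\frac{V^s}{sa},\qquad \bar Z^s=\E[Z^s\mid S(V),\,V-V^s].
\]
The margins of $V^s$ are determined by the conditioning variables, so $S(\bar Z^s)=S(Z^s)$.

\begin{lemma}\label{l:ent}
Let $\phi(s)=\E\sum_t\bar Z^s_t\log\{\bar Z_t^s/w_t(Z^s)\}$. Then $\int_0^1\phi(s)\,ds\le\mathcal K/a$. If $\eta\le a^K$, there is a non-random $s\in[1/2,1]$ such that
\[
\E I(\bar Z^s\|w(Z^s))\le C(\mathcal K+m\eta^{1/K})/a,\qquad \E\sum_tw_t(Z^s)\le m+Cm\eta^{1/K}.
\]
\end{lemma}
\begin{proof}
\textbf{Part I: A lower bound.} Since $(V_t^s)^j\le V_t^{j-1}V^s_t$, Lemma \ref{l:mom} applies to $Z^s$ with $A=C/(sa)$. Hence
\begin{equation}\label{eq:mass}
\E\sum_tw_t(Z^s)\le m(1+x_s),\qquad x_s=C(sa)^{1-K}\eta .
\end{equation}
The weights $\bar Z_t^s/m$ have expected total one. Jensen's inequality therefore gives
\begin{equation}\label{eq:low}
\phi(s)\ge-m\log(1+x_s),\qquad \E\sum_t\bar Z^s_t\log_+\frac{w_t(Z^s)}{\bar Z^s_t}\le m\log(2+x_s).
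\end{equation}
The second bound is integrable in $s$. It shows that the negative parts of the sums below are integrable.

\textbf{Part II: An identity.} Write $S=S(V)$. For an integer array $R\ge0$ let $F(R)=\E[\prod_t(V_t)_{R_t}\mid S]$, where $(y)_j=y(y-1)\cdots(y-j+1)$. The total $\sum_tV_t$ is determined by $S$. Hence, given $S$ and $V-V^s=R$, the probability that $V=y$ is proportional to $\Pb(V=y\mid S)\prod_t(y_t)_{R_t}$. It follows that
\begin{equation}\label{eq:ratio}
sa\bar Z^s_t=\frac{F(R+1_t)}{F(R)},\qquad R=V-V^s,
\end{equation}
where $1_t$ is the indicator array of cell $t$.

List the points in decreasing order of their labels $U_1>U_2>\cdots$, and let $t_i$ be the cell of point $i$. At $s=U_i$, the array $V-V^s$ counts the first $i-1$ points. The ratios \eqref{eq:ratio} therefore telescope:
\[
\prod_iU_ia\bar Z^{U_i}_{t_i}=\frac{F(V)}{F(0)}=\frac{p(V)}{p_S(S)}\prod_tV_t!,
\]
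where $p$ and $p_S$ are the probability functions of $V$ and $S$. The last equality holds because $y\ge V$ and $S(y)=S$ force $y=V$.

As the points of a group $g$ are removed, its margin runs through $V_g,V_g-1,\dots,1$. Hence
\[
\prod_iU_ia\,w_{t_i}(Z^{U_i})=\prod_iU_i^{1-K}\prod_t(a\lambda_t)^{V_t}\prod_{g\in\G}\frac{V_g!}{(a\lambda_g)^{V_g}}.
\]
Let $p^*$ be the law of independent Poisson variables with means $(a\lambda_t)_{t\in\mathbb T}$, and $q^*$ that of independent Poisson variables with means $(a\lambda_g)_{g\in\G}$. Dividing the last two displays gives
\[
\sum_i\log\frac{\bar Z^{U_i}_{t_i}}{w_{t_i}(Z^{U_i})}=\log\frac{p(V)}{p^*(V)}-\log\frac{p_S(S)}{q^*(S)}+(K-1)\Big(am+\sum_i\log U_i\Big).
\]
The last term has mean zero, and $\E\log\{p_S(S)/q^*(S)\}\ge0$. The right side therefore has mean at most $\mathcal K$.

Now consider the left side, and fix $V$ and one point. The array of points with label above $s$ has the same law whether we condition on this point having label equal to $s$ or at most $s$. The latter event has probability $s$. So the left side has mean
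\[
\int_0^1\frac1s\,\E\sum_tV_t^s\log\frac{\bar Z^s_t}{w_t(Z^s)}\,ds=a\int_0^1\phi(s)\,ds,
\]
where we have conditioned on $(S,V-V^s)$. This proves the first claim.

\textbf{Part III: The choice of $s$.} By \eqref{eq:low} and $\log(1+x)\le Kx^{1/K}$,
\[
\int_{1/2}^1\phi(s)\,ds\le\frac{\mathcal K}a+mK\int_0^{1/2}x_s^{1/K}ds\le\frac{\mathcal K+Cm\eta^{1/K}}a .
\]
For some $s\in[1/2,1]$, the value $\phi(s)$ is at most twice this bound. For this $s$ we have $x_s\le C\eta^{1/K}$, because $\eta\le a^K$. Finally, $\E I(\bar Z^s\|w(Z^s))\le\phi(s)+mx_s$ by \eqref{eq:mass}.
\end{proof}

\subsection{An array with the observed margins}

\begin{lemma}\label{l:cert}
Under Assumptions \ref{a:out} and \ref{a:eta} there is a non-negative array $\mu$, a function of $Y$, with the following properties.
\begin{itemize}
\item[(i)] $S(\mu)=S(Y)$.
\item[(ii)] $\E I(\mu\|w)\le Cm\epsilon$.
\item[(iii)] For non-random $|f_t|\le C$, both $\sum_tf_t(\mu_t-\lambda_t)$ and $\sum_tf_t(Y_t-\lambda_t)$ are $O_p(m\sqrt\epsilon)$.
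\item[(iv)] In case (L), $\mu_t\le1$ and $\E\sum_t\mu_t^2\le Cm\epsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a=1$ in case (L) and $a=\eta^{1/(2K)}$ in case (P). Obtain $V_t$ by rounding $aY_t$ at random to an adjacent integer, independently across cells, so that $\E[V_t\mid Y]=aY_t$. In case (L), $V=Y$. In both cases $V_t\le2Y_t$, and so $\E V_t^K\le Ca\lambda_t$.

We first bound $\mathcal K$. Fix $t$, and let $\nu=a\lambda_t\le1$ and $p_j=\Pb(V_t=j)$. The contribution of cell $t$ to $\mathcal K$ is
\[
\nu+p_0\log p_0+p_1\log\frac{p_1}\nu+\sum_{j\ge2}p_j\log\frac{p_j\,j!}{\nu^j}
\le\nu^2+\E\Big[V_t\log\frac{eV_t}\nu\,1\{V_t\ge2\}\Big].
\]
Here we used $p_0\log p_0\le-(1-p_0)+\nu^2$, $\nu-(1-p_0)=\E(V_t-1)_+$, $p_1\le\nu$ and $j!\le j^j$. The event $V_t\ge2$ implies $aY_t>1$ and $V_t\le2aY_t$. Thus $\mathcal K/a\le m\omega$ in case (L), and $\mathcal K/a\le Cm(a+\tau)$ in case (P).

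Take $s$ from Lemma \ref{l:ent}. Let $\mathcal F=\sigma(S(Y))$ in case (L) and $\mathcal F=\sigma(Y)$ in case (P), and define
\[
\mu=\E[\bar Z^s\mid\mathcal F],\qquad \widetilde w=\E[w(Z^s)\mid\mathcal F].
\]
Claim (i) follows from $S(\bar Z^s)=S(Z^s)$ and $\E[Z^s\mid Y]=Y$.

For (ii), joint convexity gives $\E I(\mu\|\widetilde w)\le\E I(\bar Z^s\|w(Z^s))$. Lemma \ref{l:mom}, applied conditionally on $Y$, gives $\widetilde w\ge w$. Since $Z^s\le4Y/a$, we also have $\widetilde w\le Rw$ with $R=(4/a)^K$. Now use $\mu_t\le2\widetilde w_t+2(\sqrt{\mu_t}-\sqrt{\widetilde w_t})^2$, together with $x\log x\le(x-1)(1+\log R)$ for $1\le x\le R$. This yields
\begin{align*}
I(\mu\|w)&\le I(\mu\|\widetilde w)+\sum_t\mu_t\log\frac{\widetilde w_t}{w_t}\\
&\le2(1+\log R)\Big\{I(\mu\|\widetilde w)+\sum_t(\widetilde w_t-w_t)\Big\}.
\end{align*}
Since $\E\sum_tw_t\ge m$, Lemma \ref{l:ent} proves (ii).

For (iii), $\sum_tf_t\mu_t$ and $\sum_tf_tY_t$ are obtained from $\sum_tf_tZ^s_t$ by taking conditional expectations. They have mean $\sum_tf_t\lambda_t$ and variance at most $Cm/a\le Cm^2\eta/a\le Cm^2\epsilon$.

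For (iv), the tower property gives $\mu=\E[Y\mid S(Y)]\le1$. Hence $\mu_t^2\le2\mu_tw_t+2(\sqrt{\mu_t}-\sqrt{w_t})^2$, and $\E\mu_tw_t=\E Y_tw_t$. Expand $\E[Y_t\prod_kY_{g_k(t)}]$ as in Lemma \ref{l:mom}, and let $B$ be the set of $k$ with $t_k=t$. This gives
\[
\E Y_tw_t\le\lambda_t\sum_{B\subseteq\{1,\dots,K\}}\frac{\lambda_t}{\prod_{k\in B}\lambda_{g_k(t)}}\sum_{\mathcal P}\prod_{B'\in\mathcal P}r_{B'}(t),
\]
where $\mathcal P$ now runs over all partitions of the complement of $B$. If $|B|\ge2$, the fraction is at most $r_B(t)$, so the term for $B$ is at most $\eta_t$. If $|B|\le1$, the fraction is at most one and the inner sum is at most $1+\eta_t$, so the term is at most the fraction plus $\eta_t$. Summing over $t$ gives $\E\sum_tY_tw_t\le Cm(\eta+\omega)$, and (iv) follows from (ii).
\end{proof}

\subsection{Identification on the observed groups}

For a unit vector $b$ and a non-negative array $z$, let
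\[
\Phi_b(z)=\sup_\alpha\sum_tz_t\cos\theta_t(hb,\alpha).
\]
Assumption \ref{a:id} states that $\Phi_b(\lambda)\le(1-\kappa)m$.

\begin{lemma}\label{l:trans}
Under Assumptions \ref{a:out} and \ref{a:x}, if $\eta\to0$, then
\[
\sup_{\|b\|=1}\{\Phi_b(w)-\Phi_b(\lambda)\}_+=o_p(m).
\]
\end{lemma}
\begin{proof}
The function $\Phi_b(z)$ is Lipschitz in $b$ with constant $C\sum_tz_t$, and $\sum_tw_t=O_p(m)$. It is therefore enough to treat one $b$. Let $\Omega$ be the set of $q$-th roots of unity, where $q\ge2$, and let $\chi_t=\exp(\mathrm ihX_t'b)$. Rounding each $\alpha_g$ to a multiple of $2\pi/q$ shows that $\Phi_b(z)$ is within $(K\pi/q)\sum_tz_t$ of
\[
\Psi(z)=\max_{\xi\in\Omega^{\G}}\mathrm{Re}\sum_tz_t\chi_t\prod_k\xi_{g_k(t)}.
\]
So it suffices to show $\E\{\Psi(w)-\Psi(\lambda)\}_+=o(m)$ for each fixed $q$. Note that $\Psi$ is convex and is $1$-Lipschitz in the $\ell_1$ norm.

\textbf{Part I: Making the margins independent.} Fix a large $M$. Let $Y'_t=\min(Y_t,M)$ and $\lambda'_t=\E Y'_t$, so that $\lambda'_t\ge(1-C/M)\lambda_t$. We construct independent $Q_t\sim\mathrm{Poisson}(\lambda_t/M)$ that are also independent given $Y$ and satisfy $\E[MQ_t\mid Y]\ge Y'_t$.

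Put $\nu=\lambda_t'/M\le1$. Draw a Bernoulli variable with conditional mean $Y'_t/M$. Multiply it by an independent variable that equals $j\ge1$ with probability $e^{-\nu}\nu^{j-1}/j!$ and is zero otherwise. The multiplier has mean one, and the product is Poisson$(\nu)$. Add an independent Poisson$((\lambda_t-\lambda'_t)/M)$ variable to obtain $Q_t$.

Give each of the points counted by $Q$ one of $K$ colours, uniformly at random, and let $Q^k$ count colour $k$. With $p=1/(KM)$, put $z_g=Q^k_g/(p\lambda_g)$ for $g\in\G_k$. The $z_g$, $g\in\G$, are independent with mean one. Define
\[
w^{(k)}_t=\lambda_t\prod_{j\le k}z_{g_j(t)},\qquad w^\circ=\E[w^{(K)}\mid Y],\qquad w^+=\E[w(MQ)\mid Y].
\]
A point has only one colour, so $\E[\prod_kKQ^k_{g_k(t)}\mid Q,Y]\le\prod_kQ_{g_k(t)}$. Hence $w^\circ\le w^+$. Also $w(Y')\le w$, and $w(Y')\le w^+$ by Lemma \ref{l:mom}. It follows that
\[
|w-w^\circ|\le\{w-w(Y')\}+\{w^+-w(Y')\}+\{w^+-w^\circ\}.
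\]
By Lemma \ref{l:mom}, the expected totals of $w$ and $w^+$ are at most $m(1+CM^{K-1}\eta)$, and that of $w(Y')$ is at least $m(1-C/M)^K$. The expected total of $w^\circ$ is $m$. By convexity of $\Psi$,
\begin{equation}\label{eq:dec}
\E\{\Psi(w)-\Psi(\lambda)\}_+\le\E\{\Psi(w^{(K)})-\Psi(w^{(0)})\}_++Cm(M^{-1}+M^{K-1}\eta).
\end{equation}
It remains to show, for fixed $M$ and each $k$, that
\begin{equation}\label{eq:step}
\E\{\Psi(w^{(k)})-\Psi(w^{(k-1)})\}_+=o(m).
\end{equation}

\textbf{Part II: A small subsample.} Fix $k$ and $\vartheta\in(0,1)$. For $g\in\G_j$ with $j<k$, put $y_g=z_g$, and let $J_g$ keep each point of $Q^j_g$ with probability $\vartheta$. For $g\in\G_j$ with $j>k$, put $y_g=1$, and let $J_g$ be a fresh Poisson$(\vartheta p\lambda_g)$ variable. Let $\widehat y_g=J_g/(\vartheta p\lambda_g)$ and $\mathcal Z=\sigma(z_g:g\in\G_j,\ j\le k)$.

The $J_g$ are independent Poisson variables, and they are independent of $(z_g)_{g\in\G_k}$. Given $\mathcal Z$, the $\widehat y_g$ are independent with means $y_g$.

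For $g\in\G_k$ define
\[
T_g(\xi,y)=\sum_{t\in g}\lambda_t\chi_t\prod_{j\ne k}\xi_{g_j(t)}y_{g_j(t)},\qquad T^+_g(y)=\sum_{t\in g}\lambda_t\prod_{j\ne k}y_{g_j(t)}.
\]
The function $\varphi(x)=\max_{\xi\in\Omega}\mathrm{Re}(\xi x)$ is $1$-Lipschitz and satisfies $0\le\varphi(x)\le|x|$. Maximising over the roots attached to $\G_k$ gives
\[
\Psi(w^{(k)})=\max_\xi\sum_{g\in\G_k}z_g\varphi(T_g(\xi,y)),\qquad \Psi(w^{(k-1)})=\max_\xi\sum_{g\in\G_k}\varphi(T_g(\xi,y)).
\]
Let $\xi^*$ be a $\mathcal Z$-measurable maximiser of the first sum, and let $f_g(\xi)=\min\{\varphi(T_g(\xi,\widehat y)),\lambda_g\}$. Then
\begin{equation}\label{eq:split}
\Psi(w^{(k)})-\Psi(w^{(k-1)})\le\sum_{g\in\G_k}(z_g+1)e_g+\max_\xi\sum_{g\in\G_k}(z_g-1)f_g(\xi),
\end{equation}
where $e_g=|T_g(\xi^*,y)-T_g(\xi^*,\widehat y)|+|T^+_g(\widehat y)-\lambda_g|$.

\textbf{Part III: The first term.} Let $\sigma_g^2=\Var\,T^+_g(\widehat y)$. Given $\mathcal Z$, the products $\prod_{j\neq k}\widehat y_{g_j(t)}$ have non-negative covariances. Therefore
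\[
\E\big[|T_g(\xi^*,y)-T_g(\xi^*,\widehat y)|^2\mid\mathcal Z\big]\le\Var\big(T_g^+(\widehat y)\mid\mathcal Z\big).
\]
The right side is a function of $y$, so it is independent of $z_g$, and its mean is at most $\sigma_g^2$. Hence $\E(z_g+1)e_g\le4\sigma_g$.

For $t,t'\in g$, the unconditional covariance of the two products is
\[
\prod_{j\ne k:\ g_j(t)=g_j(t')}\Big(1+\frac1{\vartheta p\lambda_{g_j(t)}}\Big)-1 .
\]
Expanding this product and summing over $t'$ gives
\[
\sum_{g\in\G_k}\frac{\sigma_g^2}{\lambda_g}=\sum_t\lambda_t\sum_{B\neq\emptyset,\ k\notin B}(\vartheta p)^{-|B|}r_{B\cup\{k\}}(t)\le(\vartheta p)^{1-K}m\eta .
\]
By Cauchy--Schwarz, the first term of \eqref{eq:split} has mean at most $4m\{(\vartheta p)^{1-K}\eta\}^{1/2}=o(m)$.

\textbf{Part IV: The second term.} Condition on $J$. The vector $f(\xi)$ depends on $\xi$ only through the groups with $J_g>0$. It therefore takes at most $q^{|J|}$ values, where $|J|=\sum_gJ_g$ has mean $(K-1)\vartheta pm$. For each value, $0\le f_g\le\lambda_g$ and the Poisson moment generating function give
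\[
\E\Big[\exp\Big\{\sqrt\vartheta\,p\sum_{g\in\G_k}(z_g-1)f_g\Big\}\,\Big|\,J\Big]\le\exp(\vartheta pm).
\]
The positive part of the maximum in \eqref{eq:split} thus has mean at most
\[
\frac{\log2+\E|J|\log q+\vartheta pm}{\sqrt\vartheta\,p}\le m\sqrt\vartheta\,(1+K\log q)+\frac1{\sqrt\vartheta\,p}.
\]
Since $m\to\infty$ and $\vartheta$ is arbitrary, this proves \eqref{eq:step}. Letting $M\to\infty$ in \eqref{eq:dec} completes the proof.
\end{proof}

\subsection{Consistency}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Part I: Duality.} Let $\theta^w_t=\theta_t^0+\sum_k\log(Y_{g_k(t)}/\lambda_{g_k(t)})$, which may equal $-\infty$, and let $v_t=\psi'(\theta^w_t)$. Let $\ell^w$ be the log likelihood at $\theta^w$. Sending the effects of the groups without links to $-\infty$ shows that $L(\beta_0)\ge\ell^w$.

Take $\mu$ from Lemma \ref{l:cert}. Let $\psi^*$ be the convex conjugate of $\psi$, and put
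\[
\mathcal D(\theta)=\sum_t\{\psi^*(\mu_t)-\mu_t\theta_t+\psi(\theta_t)\}.
\]
Cells with $\theta^w_t=-\infty$ have $Y_t=\mu_t=0$ and contribute zero to $\ell^w$ and $\mathcal D(\theta^w)$. In case (P), $\mathcal D(\theta)=I(\mu\|\psi'(\theta))$. In case (L) there is the additional term $I(1-\mu\|1-\psi'(\theta))$. In both cases $\mathcal D(\theta)\ge H(\mu,\psi'(\theta))^2$.

Because $S(\mu)=S(Y)$, the fixed effects drop out of $\sum_t(Y_t-\mu_t)(\theta_t-\theta^w_t)$. For all $\beta$ and $\alpha$, with $\theta=\theta(\beta,\alpha)$, we obtain
\begin{equation}\label{eq:dual}
\ell(\beta,\alpha)-\ell^w=(\beta-\beta_0)'\sum_t(Y_t-\mu_t)X_t+\mathcal D(\theta^w)-\mathcal D(\theta).
\end{equation}
The vector $\sum_t(Y_t-\mu_t)X_t$ is $O_p(m\sqrt\epsilon)$ by Lemma \ref{l:cert}(iii).

\textbf{Part II: The one-step fit.} We claim that $\mathcal D(\theta^w)=O_p(m\epsilon)$. In case (P) this is Lemma \ref{l:cert}(ii). In case (L), $\exp(\theta_t^w)=w_t/(1-\lambda_t)$. The inequalities $(1-x)\log(1-x)\le-x+x^2$ and $\log(1+x)\le x$ then give
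\[
\mathcal D(\theta^w)\le I(\mu\|w)+\sum_t\mu_t^2+2\sum_t\lambda_tw_t .
\]
The last sum has mean at most $m(\omega+\eta)$ by Lemma \ref{l:mom}, and the claim follows from Lemma \ref{l:cert}.

We have $\sum_t\mu_t=\sum_tY_t=m+o_p(m)$. By \eqref{eq:l1}, both $\sum_t|w_t-\mu_t|$ and $\sum_t|v_t-\mu_t|$ are $o_p(m)$. Put $\check w=w$ in case (P) and $\check w_t=v_t1\{v_t\le1/2\}$ in case (L). In the latter case,
\[
\sum_t(v_t-\check w_t)\le2\sum_tv_t^2\le4\sum_t\mu_t^2+4\sum_t|v_t-\mu_t|=o_p(m).
\]
In both cases, therefore, $\sum_t|\check w_t-w_t|=o_p(m)$ and $\sum_tw_t=m+o_p(m)$. By Lemma \ref{l:trans} and Assumption \ref{a:id}, with probability tending to one,
\begin{equation}\label{eq:sampleid}
\inf_{\|b\|=1}\inf_\alpha\sum_t\check w_t\{1-\cos\theta_t(hb,\alpha)\}\ge\kappa m/2 .
\end{equation}

\textbf{Part III: Curvature.} Let $\beta=\beta_0+\varrho b$ with $\|b\|=1$ and $0<\varrho\le h$, and let $\alpha$ be arbitrary. On the cells with $\check w_t>0$, put $u_t=\theta_t(\beta,\alpha)-\theta_t^w$. Then
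\[
\Big(\sqrt{v_t}-\sqrt{\psi'(\theta^w_t+u_t)}\Big)^2\ge c\,\check w_t\min(u_t^2,1).
\]
This is immediate in case (P). In case (L) it holds because $\theta_t^w\le0$ and $(\log\Lambda)'\ge1/(1+e)$ on $(-\infty,1]$. Next,
\[
\min(u_t^2,1)\ge\frac{\varrho^2}{2h^2}\{1-\cos(hu_t/\varrho)\},
\]
and $hu_t/\varrho=\theta_t(hb,\alpha')$ for some $\alpha'$. On the event \eqref{eq:sampleid} we thus have $H(v,\psi'(\theta))^2\ge c\varrho^2m$. By the triangle inequality for $H$,
\[
\mathcal D(\theta)\ge\tfrac12H(v,\psi'(\theta))^2-H(\mu,v)^2\ge c\varrho^2m-\mathcal D(\theta^w).
\]
Insert this in \eqref{eq:dual} and take the supremum over $\alpha$ and $b$:
\[
\sup_{\|\beta-\beta_0\|=\varrho}L(\beta)-L(\beta_0)\le\varrho\,O_p(m\sqrt\epsilon)+O_p(m\epsilon)-c\varrho^2m,
\]
where the $O_p$ terms do not depend on $\varrho$. For $\varrho=A\sqrt\epsilon$, the right side is negative with probability arbitrarily close to one when $A$ is large. Since $L$ is concave, it then attains its maximum, and all maximisers lie within $\varrho$ of $\beta_0$. This proves (i).

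\textbf{Part IV: Fitted values.} We have $\ell(\widehat\beta,\widehat\alpha)\ge\ell^w-1$. So \eqref{eq:dual} and (i) give $H(\mu,\widehat\lambda)^2=O_p(m\epsilon)+1=o_p(m)$. Claim (ii) follows from \eqref{eq:l1} and Lemma \ref{l:cert}(iii).
\end{proof}

\subsection{Product designs}

\begin{proof}[Proof of Proposition \ref{p:rank}]
Fix a unit vector $b$. Let $x(t)=X_t'b$, and let $x=\sum_Ux_U$ be its Hoeffding decomposition under $\pi$, indexed by sets $U$ of coordinates. The group dummies span exactly the components with $U\subseteq F_k$ for some $k$. Hence there is a set $U$, contained in no $F_k$, with $\E_\pi x_U^2\ge c2^{-D}$.

Draw $t$ and $t'$ independently from $\pi$. For $V\subseteq U$, let $t^V$ take its coordinates in $V$ from $t'$ and its other coordinates from $t$. Put $W=\sum_{V\subseteq U}(-1)^{|V|}x(t^V)$. Then $\E[W\mid t]=\sum_{U'\supseteq U}x_{U'}(t)$, so $\E W^2\ge c2^{-D}$. Choose the constant $h$ so that $|hW|\le1$ always.

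Each fixed effect is free of some coordinate in $U$. Therefore $hW=\sum_V(-1)^{|V|}\theta_{t^V}(hb,\alpha)$ for every $\alpha$. The triangle inequality for $|1-e^{\mathrm iy}|$ and Cauchy--Schwarz give
\[
h^2W^2/4\le1-\cos(hW)\le2^D\sum_{V\subseteq U}\{1-\cos\theta_{t^V}(hb,\alpha)\}.
\]
Each $t^V$ has law $\pi$. Take expectations and use $\lambda_t\ge cm\pi(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:prod}]
We have $\lambda_{g_B(t)}\asymp m/n_{F_B}$, and so
\[
r_B(t)\asymp\frac{\prod_{k\in B}n_{F_k}}{n_{F_B}\,m^{|B|-1}}\le\Big(\frac{m^*}m\Big)^{|B|-1}\qquad(|B|\ge2).
\]
Thus $\eta\to0$. Also $\omega\asymp\rho+\sum_kn_{F_k}/n$. Apply Proposition \ref{p:rank} and Theorem \ref{thm:main}.
\end{proof}

\section{The sharp threshold}

This appendix proves Theorem \ref{thm:sharp}. For $r<u\le D$ let
\[
\gamma_u=\frac{u-r}{\binom ur-1},\qquad\gamma=\gamma_D,
\]
so that $\delta^*=D-r+\gamma$. The increments of $u\mapsto\binom ur$ are strictly increasing because $r\ge2$. Hence $\gamma_u$ is strictly decreasing in $u$.

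\subsection{Proof of part (a)}

If $|B|\ge2$ and $|F_B|=u$, then $|B|\le\binom ur$. The term for $B$ in $m^*$ is $N$ raised to the power
\[
r-\frac{u-r}{|B|-1}\le r-\gamma_u\le r-\gamma,
\]
with equality when $B=\{1,\dots,K\}$. Thus $m^*=N^{r-\gamma}=N^{D-\delta^*}$.

\subsection{Trades and separation}

A \emph{trade} is a non-zero real array $\nu$ with $S(\nu)=0$. It is \emph{feasible} if all its negative cells are links. Each cell is a link with probability at most $\bar\rho$, independently.

Suppose there is no feasible trade. Then $Y$ is the only non-negative array with its margins, since the difference $Y'-Y$ from any other would be a feasible trade.

To see that $L$ is constant, we use Motzkin's transposition theorem \citep[Section 7.8]{Sch86}. It states that either $M_1\alpha<0$, $M_2\alpha=0$ has a solution, or $M_1'y_1+M_2'y_2=0$ has a solution with $y_1\ge0$ and $y_1\ne0$.

In case (L), the theorem gives an $\alpha$ such that $\theta_t(0,\alpha)$ is positive on links and negative on the other cells. Along multiples of this $\alpha$, the probability of the observed network tends to one for every $\beta$. So $L\equiv0$. Moreover, a test with size at most $a$ for all $\alpha$ must reject this network with probability at most $a$.

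In case (P), no trade is supported on the links. The effects can therefore match any values of $\theta_t$ on the links. The theorem also gives an $\alpha$ with $\theta_t(0,\alpha)$ zero on links and negative on the other cells. So $L(\beta)$ equals the saturated log likelihood for every $\beta$.

For part (b), it remains to bound the probability that a feasible trade exists by $\zeta_N$. If one exists, we take one with minimal support. We write $\mathcal L$ for its set of negative cells, and $s=|\mathcal L|$.

\subsection{Small trades and part (c)}

A non-zero array whose $j$-way margins all vanish has at least $2^j$ negative cells; this is a form of a classical bound \citep{FP83}. It is clear for $j=0$. For $j\ge1$, two cells of the support differ in some coordinate. The two corresponding slices are non-zero and have vanishing $(j-1)$-way margins, so the bound follows by induction.

Call a value of a coordinate a \emph{node}, and define its \emph{degree} as the number of cells of $\mathcal L$ that contain it. Applying the bound to slices shows that every node used by $\mathcal L$ has degree at least $2^{r-1}$. So $\mathcal L$ uses at most $Ds/2^{r-1}$ nodes. The number of sets of $s$ cells that use at most $v$ nodes is at most $s^{Ds}N^v$. Therefore
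\begin{equation}\label{eq:small}
\Pb(\text{some feasible trade has $s$ negative cells})\le\big(s^DN^{D/2^{r-1}}\bar\rho\big)^s .
\end{equation}
If $\bar\rho\le N^{-\delta}$ with $\delta>D/2^{r-1}$, the sum of \eqref{eq:small} over $1\le s\le N^c$ tends to zero for small $c$. This proves the first claim of (c).

For the second claim, note that $\delta^*>D-r$. If $r=2$ and $D\ge4$, then $D-r\ge D/2$. If $r\ge3$, then $D-r\ge D/(r+1)\ge D/2^{r-1}$. This completes part (c). It also shows that, under the condition of part (b) and for $(D,r)\neq(3,2)$, the probability of a feasible trade with $s\le C\log N$ tends to zero.

The case $(D,r)=(3,2)$ needs a better count. A minimal feasible trade may be a \emph{hexad}, that is, it may alternate in sign on a $2\times2\times2$ cube. A feasible hexad exists with probability at most $N^6\bar\rho^{\,4}$. We show that any other minimal trade uses at most $4s/3$ nodes.

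The slice through a node of degree two is a $2\times2$ block with alternating signs. Suppose the three nodes of a cell $111\in\mathcal L$ all have degree two. After relabelling, the three slices show that $122$, $212$ and $221$ are negative, and that $112$, $121$ and $211$ are positive. If $222$ were positive, minimality would make the trade a hexad. So $222$ is not positive, and the second and third nodes of $122$ have degree at least three.

Give each cell of $\mathcal L$ a weight equal to the sum of the reciprocal degrees of its nodes. The weights add up to the number of nodes. A cell such as $111$ has weight $3/2$, and we pair it with $122$, which has weight at most $7/6$. The pairing is injective, because the two cells share a node of degree two. Every other cell has weight at most $4/3$. So the average weight is at most $4/3$, as claimed.

For these trades, \eqref{eq:small} improves to $(s^3N^{4/3}\bar\rho)^s$. Its sum over $s\le C\log N$ tends to zero when $\bar\rho\le N^{-3/2}$.

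\subsection{Large trades}

Let $\bar\rho\le c_0N^{-\delta^*}$ and $n_0=\lceil\log N\rceil$. We show that, with probability tending to one, no minimal feasible trade has $s>1+Kn_0$. Call the $K$ groups that contain a cell its \emph{faces}. Every face of a positive cell of the trade is also a face of a cell of $\mathcal L$.

\textbf{Part I: Growing a trade.} Start from one cell of $\mathcal L$, and let $\mathcal L'\subsetneq\mathcal L$ be the cells collected so far. A face is \emph{old} if it is a face of a cell of $\mathcal L'$. Number the old faces in order of appearance. An old face is \emph{open} if it contains either
\begin{itemize}
\item[(I)] a cell of $\mathcal L\setminus\mathcal L'$, or
\item[(II)] a positive cell $t$ that has a face which is not old.
\end{itemize}
Some face is open. Otherwise, restricting the trade to the cells that have an old face would give a feasible trade with smaller support.

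Take the first open face. In case (I), add the cell to $\mathcal L'$. In case (II), add a minimal set of cells of $\mathcal L$ that covers the faces of $t$ which are not old. Each step adds between $1$ and $K$ new links. An old face that is not open never becomes open, so the numbers of the chosen faces are non-decreasing. If $s>1+Kn_0$, the process lasts at least $n_0$ steps.

\textbf{Part II: Counting one step.} We count the possible sequences of $n_0$ steps, giving weight $\bar\rho$ to each added cell. The added cells are distinct, so the weighted count bounds the probability that such a sequence of links exists.

Fix the earlier steps and the chosen face. Steps of type (I) have total weight at most $N^{D-r}\bar\rho\le N^{-\gamma}$.

For type (II), first fix $t$, and let $f\ge1$ be the number of its faces that are not old. A cell that agrees with $t$ on a given set of $j$ coordinates, $r\le j<D$, and on no others, covers $\binom jr$ faces of $t$. Such cells have total weight at most
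\[
N^{D-j}\bar\rho\le c_0N^{-(j-r)-\gamma}\le c_0N^{-\gamma\binom jr},
\]
because $\gamma\le\gamma_j$ for $j>r$. The covering sets therefore have total weight at most $Cc_0N^{-\gamma f}$, with $C=C(D,r)$.

Now sum over $t$. Let $u$ be the number of coordinates involved in the old faces of $t$.
\begin{itemize}
\item If $u=r$, there are at most $N^{D-r}$ choices of $t$, and $f=K-1$. The total weight is at most $Cc_0$.
\item If $r<u<D$, there are at most $Cn_0^DN^{D-u}$ choices of $t$, and $f\ge K-\binom ur$. The resulting power of $N$ is at most $-(u-r)+\gamma\{\binom ur-1\}$, which is negative because $\gamma<\gamma_u$.
\item If $u=D$, there are at most $Cn_0^D$ choices of $t$, and $f\ge1$.
\end{itemize}
Hence one step has total weight at most $Cc_0+o(1)$.

\textbf{Part III: Conclusion.} There are $N^D$ choices for the first cell. There are at most $K(1+Kn_0)$ old faces, so there are at most $2^{n_0+K(1+Kn_0)}$ non-decreasing sequences of chosen faces. For large $N$, the probability that a sequence of $n_0$ steps exists is thus at most $2^KN^D(C'c_0)^{n_0}$, where $C'=C'(D,r)$. This tends to zero if $C'c_0\le e^{-D-1}$. Together with the bounds for small trades, this proves part (b). \ \rule{0.5em}{0.5em}

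\begin{thebibliography}{99}\small
\bibitem[Alon et al.(2003)]{AFKK03} Alon, N., W. Fernandez de la Vega, R. Kannan and M. Karpinski (2003). Random sampling and approximation of MAX-CSPs. \emph{Journal of Computer and System Sciences} 67, 212--243.
\bibitem[Barak et al.(2011)]{BHHS11} Barak, B., M. Hardt, T. Holenstein and D. Steurer (2011). Subsampling mathematical relaxations and average-case complexity. \emph{Proceedings of SODA 2011}.
\bibitem[Cand\`es and Sur(2020)]{CS20} Cand\`es, E. and P. Sur (2020). The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. \emph{Annals of Statistics} 48, 27--42.
\bibitem[Charbonneau(2017)]{Ch17} Charbonneau, K. (2017). Multiple fixed effects in binary response panel data models. \emph{Econometrics Journal} 20, S1--S13.
\bibitem[Conlon and Gowers(2016)]{CG16} Conlon, D. and W. T. Gowers (2016). Combinatorial theorems in sparse random sets. \emph{Annals of Mathematics} 184, 367--454.
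\bibitem[Correia et al.(2019)]{CGZ19} Correia, S., P. Guimar\~aes and T. Zylkin (2019). Verifying the existence of maximum likelihood estimates for generalized linear models. arXiv:1903.01633.
\bibitem[Cuckler and Kahn(2009)]{CK09} Cuckler, B. and J. Kahn (2009). Entropy bounds for perfect matchings and Hamiltonian cycles. \emph{Combinatorica} 29, 327--335.
\bibitem[Czarnowske and Stammann(2025)]{CS25} Czarnowske, D. and A. Stammann (2025). (Debiased) inference for fixed effects estimators with three-dimensional panel and network data. arXiv:2512.18678.
\bibitem[Dano et al.(2025)]{DHW25} Dano, K., B. Honor\'e and M. Weidner (2025). Binary choice logit models with general fixed effects for panel and network data. arXiv:2508.11556.
\bibitem[Fern\'andez-Val and Weidner(2016)]{FW16} Fern\'andez-Val, I. and M. Weidner (2016). Individual and time effects in nonlinear panel models with large $N$, $T$. \emph{Journal of Econometrics} 192, 291--312.
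\bibitem[Fienberg and Rinaldo(2012)]{FR12} Fienberg, S. and A. Rinaldo (2012). Maximum likelihood estimation in log-linear models. \emph{Annals of Statistics} 40, 996--1023.
\bibitem[Frankl and Pach(1983)]{FP83} Frankl, P. and J. Pach (1983). On the number of sets in a null $t$-design. \emph{European Journal of Combinatorics} 4, 21--23.
\bibitem[Goldreich et al.(1998)]{GGR98} Goldreich, O., S. Goldwasser and D. Ron (1998). Property testing and its connection to learning and approximation. \emph{Journal of the ACM} 45, 653--750.
\bibitem[Graham(2017)]{Gr17} Graham, B. (2017). An econometric model of network formation with degree heterogeneity. \emph{Econometrica} 85, 1033--1063.
\bibitem[Haberman(1977)]{Ha77} Haberman, S. (1977). Log-linear models and frequency tables with small expected cell counts. \emph{Annals of Statistics} 5, 1148--1169.
\bibitem[Jochmans(2018)]{Jo18} Jochmans, K. (2018). Semiparametric analysis of network formation. \emph{Journal of Business \& Economic Statistics} 36, 705--713.
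\bibitem[Joos and Smith(2026)]{JS26} Joos, F. and Z. Smith (2026). Fractional clique decompositions in random hypergraphs. arXiv:2609.29943.
\bibitem[Kwan et al.(2024)]{KSW24} Kwan, M., R. Safavi and Y. Wang (2024). Counting perfect matchings in Dirac hypergraphs. arXiv:2408.09589.
\bibitem[Linial and Luria(2013)]{LL13} Linial, N. and Z. Luria (2013). An upper bound on the number of Steiner triple systems. \emph{Random Structures \& Algorithms} 43, 399--406.
\bibitem[Muris and Pakel(2025)]{MP25} Muris, C. and C. Pakel (2025). Triadic network formation. arXiv:2509.26420.
\bibitem[Neyman and Scott(1948)]{NS48} Neyman, J. and E. Scott (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.
\bibitem[Radhakrishnan(1997)]{Ra97} Radhakrishnan, J. (1997). An entropy proof of Bregman's theorem. \emph{Journal of Combinatorial Theory A} 77, 161--164.
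\bibitem[Resende et al.(2025)]{RLWC25} Resende, L., G. Lecu\'e, L. Wilner and P. Chon\'e (2025). Statistical inference in large multi-way networks. arXiv:2512.02203.
\bibitem[Schacht(2016)]{Sc16} Schacht, M. (2016). Extremal results for random discrete structures. \emph{Annals of Mathematics} 184, 333--365.
\bibitem[Schrijver(1986)]{Sch86} Schrijver, A. (1986). \emph{Theory of Linear and Integer Programming}. Wiley.
\bibitem[Stammann(2023)]{St23} Stammann, A. (2023). Debiased fixed effects estimation of binary logit models with three-dimensional panel data. arXiv:2311.04073.
\bibitem[Tran(2026)]{Tr26} Tran, T. (2026). The threshold for fractional clique decompositions of random hypergraphs, via matrix scaling. arXiv:2610.00924.
\bibitem[Weidner and Zylkin(2021)]{WZ21} Weidner, M. and T. Zylkin (2021). Bias and consistency in three-way gravity models. \emph{Journal of International Economics} 132, 103513.
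\bibitem[Wooldridge(1999)]{Wo99} Wooldridge, J. (1999). Distribution-free estimation of some nonlinear panel data models. \emph{Journal of Econometrics} 90, 77--97.
\end{thebibliography}

\end{document}
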